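\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\LARGE A cone barrier for (discounted) global\\[4pt] Eikonal equations}

\bigskip

\textsc{Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

\noindent\textbf{Abstract.}
L\^e and Tapia-Garc\'ia proved that, on any metric space, iterating a
Lax--Oleinik type operator turns every supersolution of the global Eikonal
equation $\lambda u+G[u]=\ell$ into a solution. We give a short proof of this
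theorem under the same hypotheses. If the equation failed at a point, a single
cone would lie below all the iterates and yet exceed their limit at that point.
The argument uses no discrete paths and treats all $\lambda\geq0$ at once. We
also derive their comparison principle from Ekeland's variational principle,
and remove its boundedness assumptions.

\bigskip

\noindent\textbf{Key words.} Global slope, Eikonal equation, metric space,
Perron's method.

\smallskip

\noindent\textbf{AMS Subject Classification.} 35F21, 35F30, 49L25.

\section{Introduction}

The Eikonal equation $\|Du\|=\ell$ involves the derivative only through its
norm, so it can be posed on a metric space $(X,d)$ once a substitute for that
norm is chosen. The usual choice is the local slope, for which we refer to
\cite{GS,LSZ}. With this choice, solvability depends on the geometry of the
space, even among compact spaces \cite{STV}.

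\medskip

L\^e and Tapia-Garc\'ia \cite{LT} chose instead the global slope
\[
G[u](x):=\sup_{y\neq x}\frac{(u(x)-u(y))_+}{d(x,y)},
\]
with $G[u](x):=+\infty$ when $u(x)=+\infty$. Given $\lambda\geq0$ and a lower
semicontinuous (lsc) function $\ell:X\to[0,+\infty)$ with $\inf_X\ell=0$, they
studied the problem
\begin{equation}\tag{$\mathcal{G}_\lambda$}\label{eq:G}
\begin{cases}
\lambda u(x)+G[u](x)=\ell(x), & \text{for all }x\in X,\\
\inf_X u=0,
\end{cases}
\end{equation}
by means of the operator
\begin{equation}\label{eq:T}
Tu(x):=\inf_{y\in X}\frac{u(y)+\ell(x)d(x,y)}{1+\lambda d(x,y)}.
\end{equation}
Their main existence theorem \cite[Theorem~3.6]{LT} states that, whatever the
space $X$, the limit $T^\infty u:=\lim_nT^nu$ solves \eqref{eq:G} as soon as
$u$ is a supersolution.

\medskip

It is easy to see that $T^\infty u$ is a subsolution, and the difficulty lies
in the opposite inequality. The proof in \cite{LT}, which is the only one we
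know of, writes $T^nu(x)$ as the value of a control problem over discrete paths
and follows almost optimal paths as $n\to\infty$. It distinguishes whether
these paths shrink to $x$ or leave a ball. In each case it separates
$\lambda=0$ from $\lambda>0$, and the latter requires estimates on products of
discount factors and a further splitting.

\medskip

Our argument adapts the bump construction in Ishii's version of Perron's method
\cite{I}; see also \cite[Section~4]{CIL}. That construction raises a
subsolution slightly near a point where it fails to be a supersolution. For
local slopes in length spaces, Perron's method has been developed by Gangbo and
\'Swi\k{e}ch \cite{GS} and, without test functions, by Liu and Wiranata
\cite{LW}. In \cite[Section~4]{LT} it serves to identify the maximal solution,
relying on the existence theorem already proved. Our observation is that the
bump proves the existence theorem itself. Indeed, a finite global slope at $x$
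provides a cone with vertex at $x$ that supports the function on the whole
space. After raising and steepening this cone a little, one only has to check
inequalities in a small ball, where lower semicontinuity suffices.

\medskip

This note contains the following.
\begin{enumerate}
\item \textit{Existence of solutions}: We prove \cite[Theorem~3.6]{LT} in full
generality, using only the definitions (Theorem~\ref{thm:main}). For
completeness, we also derive the resulting solvability criteria
\cite[Corollary~3.8]{LT}. See Section~\ref{sec:existence}.
\item \textit{Uniqueness}: For complete $X$ and $\lambda>0$, a comparison
principle is obtained in \cite[Theorem~3.14]{LT} by transfinite induction,
assuming that $\ell$ and the two compared functions are bounded. We prove it
without these assumptions (Theorem~\ref{thm:comparison}). Here we follow Ivanov
and Zlateva \cite{IZ}, who replaced transfinite induction by Ekeland's
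principle in the case $\lambda=0$. See Section~\ref{sec:uniqueness}.
\end{enumerate}

\section{Preliminaries}

Throughout, $(X,d)$ is a nonempty metric space and $B_r(x)$ is the open ball
with center $x$ and radius $r$. If $X$ is a singleton, the supremum defining
$G$ is taken to be $0$. Let $f:X\to\R\cup\{+\infty\}$ be finite at $x$ and let
$a\in[0,+\infty)$. The definition of the global slope says that
\begin{equation}\label{eq:cone}
G[f](x)\leq a\quad\Longleftrightarrow\quad
f(y)\geq f(x)-a\,d(x,y)\ \text{ for all }y\in X.
\end{equation}
In particular, $f$ is lsc at every point where $G[f]$ is finite.

\medskip

The only external result in this note is Ekeland's variational principle
\cite{E}, in the form recorded in \cite[Proposition~1]{IZ}. It is not needed
for Theorem~\ref{thm:main}.

\begin{proposition}[Ekeland]\label{prop:ekeland}
Let $X$ be complete and let $f:X\to\R\cup\{+\infty\}$ be lsc and bounded from
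below. If $f(x_0)<+\infty$ and $\varepsilon>0$, then there is $x\in X$ such
that
\[
f(x)+\varepsilon d(x_0,x)\leq f(x_0)\quad\text{and}\quad
G[f](x)\leq\varepsilon.
\]
\end{proposition}

\section{The (discounted) global Eikonal equation}

From now on, $\lambda\geq0$ and $\ell:X\to[0,+\infty)$ is lsc with
$\inf_X\ell=0$. We use the notions of solution of \cite[Definition~3.1]{LT}.

\begin{definition}
Let $u:X\to[0,+\infty]$ satisfy $\inf_Xu=0$. We call $u$ a subsolution of
\eqref{eq:G} if $\lambda u+G[u]\leq\ell$ on $X$, a supersolution if $u$ is lsc
and $\lambda u+G[u]\geq\ell$ on $X$, and a solution if it is both. The
expression $\lambda u+G[u]$ equals $+\infty$ wherever $u$ does.
\end{definition}

\subsection{Existence of solutions}\label{sec:existence}

When $\lambda=0$, the existence of a supersolution is ensured by the following
condition from \cite{LT}.

\begin{assumption}
There is a sequence $\{x_n\}_n\subset X$ such that
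\begin{equation}\tag{$H_0$}\label{eq:H}
\lim_{n\to\infty}\ell(x_n)=0\quad\text{and}\quad
\sum_{n=0}^\infty\ell(x_n)d(x_n,x_{n+1})<+\infty.
\end{equation}
\end{assumption}

This assumption only enters in Corollary~\ref{cor:existence}. Taking $y=x$ in
\eqref{eq:T} shows that $0\leq Tu\leq u$ for every $u:X\to[0,+\infty]$. Hence
the iterates $T^nu$ decrease pointwise to a function $T^\infty u\geq0$.

\begin{theorem}[{\cite[Theorem~3.6]{LT}}]\label{thm:main}
For every supersolution $u$ of \eqref{eq:G}, the limit $T^\infty u$ solves
\eqref{eq:G}.
\end{theorem}

\begin{proof}
Write $u_n:=T^nu$ and $v:=T^\infty u$. Since $0\leq v\leq u$, we have
$\inf_Xv=0$. Since $u$ is finite somewhere, $u_1$ is real-valued, and so
is $v$.

\medskip

\textbf{Claim 1}: \textit{$\lambda v+G[v]\leq\ell$. In particular, $v$ is lsc.}

Letting $n\to\infty$ in
$(1+\lambda d(x,y))u_{n+1}(x)\leq u_n(y)+\ell(x)d(x,y)$ gives
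\[
\lambda v(x)+\frac{v(x)-v(y)}{d(x,y)}\leq\ell(x),\quad\text{for all }y\neq x.
\]
If $v(x)>0$, some of these quotients are positive, so their supremum is
$G[v](x)$. If $v(x)=0$, then $\lambda v(x)+G[v](x)=0\leq\ell(x)$.

\medskip

\textbf{Claim 2}: \textit{$\lambda v+G[v]\geq\ell$.}

Suppose that $\lambda v(x)+g<\ell(x)$ at some point $x$, where $g:=G[v](x)$.
Then $v(x)<u(x)$. Otherwise $u(x)=v(x)$ and $u\geq v$ would give
$G[u](x)\leq g$, and $u$ would not be a supersolution. As $u$ and $\ell$ are
lsc, for $\varepsilon>0$ small enough we have
\begin{equation}\label{eq:room}
v(x)+\varepsilon^2\leq u\quad\text{and}\quad
\lambda\big(v(x)+\varepsilon^2\big)+g+\varepsilon\leq\ell
\qquad\text{on }B:=B_\varepsilon(x).
\end{equation}
Consider the cone
\[
\varphi(y):=v(x)+\varepsilon^2-(g+\varepsilon)\,d(x,y).
\]
We show by induction that $\varphi\leq u_n$ for all $n\geq0$.

For $y\notin B$ this holds at every step, because
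$\varepsilon^2\leq\varepsilon d(x,y)$ and \eqref{eq:cone} yield
\[
\varphi(y)\leq v(x)-g\,d(x,y)\leq v(y)\leq u_n(y).
\]
For $y\in B$, \eqref{eq:room} gives $\varphi(y)\leq u_0(y)$ and
$\lambda\varphi(y)+g+\varepsilon\leq\ell(y)$. If $\varphi\leq u_n$ on $X$,
then, since $\varphi$ is $(g+\varepsilon)$-Lipschitz, every $z\in X$ satisfies
\[
u_n(z)+\ell(y)d(y,z)\ \geq\ \varphi(y)+\big(\ell(y)-g-\varepsilon\big)d(y,z)
\ \geq\ \big(1+\lambda d(y,z)\big)\varphi(y).
\]
That is, $u_{n+1}(y)\geq\varphi(y)$, which completes the induction.

In the limit we obtain $v(x)\geq\varphi(x)=v(x)+\varepsilon^2$, a
contradiction.
\end{proof}

\begin{remark}
The inequality $\lambda u+G[u]\geq\ell$ was used only to obtain $v(x)<u(x)$.
Thus, for any lsc function $u$ with $\inf_Xu=0$, the function $v=T^\infty u$
solves the obstacle problem
\[
\max\big\{\lambda v+G[v]-\ell,\ v-u\big\}=0\quad\text{on }X.
\]
\end{remark}

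The solvability criteria follow once a supersolution is exhibited. The
constructions below are essentially those of
\cite[Propositions~2.4 and~3.3]{LT}.

\begin{corollary}[{\cite[Corollary~3.8]{LT}}]\label{cor:existence}
The following statements hold.
\begin{itemize}
\item[$(i)$] If $\lambda>0$, then \eqref{eq:G} has a solution.
\item[$(ii)$] If \eqref{eq:H} holds, then $(\mathcal G_0)$ has a solution.
\item[$(iii)$] If $X$ is complete and $(\mathcal G_0)$ has a solution, then
\eqref{eq:H} holds.
\end{itemize}
\end{corollary}

\begin{proof}
$(i)$ Apply Theorem~\ref{thm:main} to the supersolution $\ell/\lambda$.

\smallskip

$(ii)$ Again it suffices to find a supersolution $u$. If $\ell(z)=0$ for some
$z$, take $u(z)=0$ and $u=+\infty$ elsewhere. Otherwise $\ell$ is positive and
lsc while $\ell(x_n)\to0$, so each point has a neighborhood that contains $x_n$
for only finitely many $n$. Put $s_k:=\sum_{n\geq k}\ell(x_n)d(x_n,x_{n+1})$.
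Define $u(x):=s_k$ if $k$ is the last index with $x_k=x$, and $u(x):=+\infty$
if $x$ is not a term of the sequence. Then $u$ is lsc, because it equals
$+\infty$ on a punctured neighborhood of each point. Also $u(x_k)\leq s_k$ for
all $k$, so $\inf_Xu=0$. Finally, if $k$ is the last index with $x_k=x$, then
$x_{k+1}\neq x$ and
\[
u(x)-u(x_{k+1})\geq s_k-s_{k+1}=\ell(x)d(x,x_{k+1}).
\]
Hence $G[u]\geq\ell$ on $X$.

\smallskip

$(iii)$ Let $u$ be a solution. Applying Proposition~\ref{prop:ekeland}
repeatedly, we find points $x_n$, $n\geq0$, with
\[
\ell(x_n)=G[u](x_n)\leq2^{-n}\quad\text{and}\quad
2^{-n-1}d(x_n,x_{n+1})\leq u(x_n)-u(x_{n+1}).
\]
The series in \eqref{eq:H} is then at most $2u(x_0)$.
\end{proof}

\subsection{Comparison and uniqueness}\label{sec:uniqueness}

On a complete space, $(\mathcal G_0)$ has at most one solution by
\cite[Theorem~1]{IZ}. We turn to $\lambda>0$. The next two statements extend
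\cite[Theorem~3.14 and Corollary~3.15]{LT} to unbounded functions and data.

\begin{theorem}[Comparison principle]\label{thm:comparison}
Let $X$ be complete and $\lambda>0$. If $w$ is a subsolution and $u$ is a
supersolution of \eqref{eq:G}, then $w\leq u$ on $X$.
\end{theorem}

Together with Corollary~\ref{cor:existence}~$(i)$, this gives the following.

\begin{corollary}
If $X$ is complete and $\lambda>0$, then \eqref{eq:G} has exactly one solution
for every lsc function $\ell:X\to[0,+\infty)$ with $\inf_X\ell=0$.
\end{corollary}

The tools in the proof, namely Ekeland's principle applied to a difference,
truncation, and the link between $G$ and Lipschitz regularization, all appear
in \cite[Sections~2 and~3]{IZ}.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Both $w$ and $G[w]$ are real-valued, since $\ell$ is.

\medskip

\textbf{Case 1}: \textit{$w$ is bounded and continuous.}
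Then $f:=u-w$ is lsc and bounded from below. Suppose that $f$ takes a value
$-m<0$. Proposition~\ref{prop:ekeland} provides a point $x$ with $f(x)\leq-m$
and $G[f](x)\leq\lambda m/2$. Adding the inequalities \eqref{eq:cone} for $w$
and $f$, we get $G[u](x)\leq G[w](x)+\lambda m/2$. This leads to the
contradiction
\[
\ell(x)\leq\lambda u(x)+G[u](x)
\leq\lambda\big(w(x)-m\big)+G[w](x)+\frac{\lambda m}{2}
\leq\ell(x)-\frac{\lambda m}{2}.
\]

\textbf{Case 2}: \textit{$w$ is arbitrary.}
For $k>0$, the function
\[
w_k(y):=\min\Big\{k,\ \inf_{z\in X}\big(w(z)+k\,d(y,z)\big)\Big\}
\]
is $k$-Lipschitz and satisfies $0\leq w_k\leq\min\{k,w\}$. Fix $x\in X$ and set
$g:=G[w](x)$. If $g>k$, then $G[w_k](x)\leq k<g$. If $g\leq k$, then
\eqref{eq:cone} and the triangle inequality give
$w(z)+k\,d(y,z)\geq w(x)-g\,d(x,y)$ for all $y,z\in X$. Therefore
\[
w_k(y)\geq\min\{k,w(x)\}-g\,d(x,y),\quad\text{for all }y\in X,
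\]
which shows that $w_k(x)=\min\{k,w(x)\}$ and $G[w_k](x)\leq g$.

Thus $0\leq w_k\leq w$ and $G[w_k]\leq G[w]$ on $X$, so $w_k$ is a bounded
continuous subsolution. By Case~1, $w_k\leq u$. Since $w_k(x)=w(x)$ whenever
$k\geq\max\{w(x),G[w](x)\}$, we conclude that $w\leq u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CIL} \textsc{M. G. Crandall, H. Ishii and P.-L. Lions}, User's guide
to viscosity solutions of second order partial differential equations,
\emph{Bull. Amer. Math. Soc.} \textbf{27} (1992), 1--67.

\bibitem{E} \textsc{I. Ekeland}, On the variational principle,
\emph{J. Math. Anal. Appl.} \textbf{47} (1974), 324--353.

\bibitem{GS} \textsc{W. Gangbo and A. \'Swi\k{e}ch}, Metric viscosity solutions
of Hamilton--Jacobi equations depending on local slopes, \emph{Calc. Var.}
\textbf{54} (2015), 1183--1218.

\bibitem{I} \textsc{H. Ishii}, Perron's method for Hamilton--Jacobi equations,
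\emph{Duke Math. J.} \textbf{55} (1987), 369--384.

\bibitem{IZ} \textsc{M. Ivanov and N. Zlateva}, Slopes and Moreau--Rockafellar
Theorem, arXiv:2309.03505.

\bibitem{LT} \textsc{T. M. L\^e and S. Tapia-Garc\'ia}, On (discounted) global
Eikonal equations in metric spaces, arXiv:2410.00530 (2024).

\bibitem{LSZ} \textsc{Q. Liu, N. Shanmugalingam and X. Zhou}, Equivalence of
solutions of eikonal equation in metric spaces, \emph{J. Differential
Equations} \textbf{272} (2021), 979--1014.

\bibitem{LW} \textsc{Q. Liu and M. B. P. Wiranata}, Stability and Perron's
method for Monge solutions of eikonal equations in metric spaces,
arXiv:2608.18518 (2026).

\bibitem{STV} \textsc{D. Salas, S. Tapia-Garc\'ia and F. Venegas M.}, The reach
and limits of slope eikonal equations in compact spaces, arXiv:2605.20486
(2026).

\end{thebibliography}

\end{document}
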